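# Ultraviolet divergence of braided field theory on quantum Euclidean space and sphere in $N$ dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar fields on $q$-deformed spheres can be quantized covariantly with the braided Gaussian integral, and for $q>1$ the tadpole is then finite. We show that this regularization fails at higher order, for every $N\ge3$ and every interaction $\phi^v$ with $v\ge3$. With a cutoff $L$ on the angular momentum, the complete one-loop Green function of order $k$ at zero momentum grows like $q^{(\lfloor k^2/8\rfloor-k)L^2}$ for all $k\ge9$, $k\not\equiv2 \pmod 4$. The leading diagram is a torus knot or link. Counterterms of bounded degree cannot remove the divergences, and perturbation theory is finite to all orders if and only if the propagator decays faster than every Gaussian. The divergence persists on quantum Euclidean space and on other quantum homogeneous spaces.

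## 1 Introduction

A main reason for studying $q$-deformed spaces has been the hope that $q$ acts as an ultraviolet regulator which preserves a symmetry [2]. Steinacker [1] constructed a positive invariant integral on quantum Euclidean space and on the sphere $S_q^{N-1}$, with a view to writing down actions for such theories. To quantize them one also needs an integral over the modes, which covariance prevents from commuting.

The Gaussian integral of Fiore [3] and of Kempf and Majid [4] provides one, and it uses nothing but the braiding. Oeckl [5] developed it into a path integral with braided Feynman rules. He showed that the only basic divergence of $\phi^4$ theory on the 2-sphere, the tadpole, becomes finite for $q>1$. He also suggested that the mechanism does not depend on the usual degree of divergence. To our knowledge the higher orders have not been decided. Recent work on braided field theory, such as [6], concerns triangular braidings, for which diagrams cannot be knotted.

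In this paper we settle the question, and the answer is negative. The deformation creates divergences in Green functions which are finite for $q=1$. They are worse than any power of the cutoff on the Laplacian. In Oeckl's $\phi^4$ model the one-loop functions at zero momentum converge through order 7, but the 18-point function of order 9 grows like $q^{L^2}$. We find the exact rate for the sum of all diagrams of a given order, so the divergence cannot cancel between diagrams. It follows that the theory is not renormalizable, and we determine exactly which propagators would make it finite.

The reason is that a momentum loop can be knotted. Each of its $k$ propagators contributes a Gaussian damping factor, but its crossings can contribute about $k^2/8$ Gaussian growth factors. Knots are to be expected here: the diagrams are cycles in the canonical book embedding of the complete graph, which is known to contain torus knots [9, 10]. We read the diagrams as operators on a twisted Fock space, as in [11], and evaluate the torus knot as in [12]. The main work is a sharp bound on all other diagrams.

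Our statements are perturbative and concern real $q$. We make no claim about the quantizations with ordinary or twisted statistics in [7, 8].

## 2 Path integral on the quantum sphere $S_q^{N-1}$

Let $N\ge3$ and $q>0$. Let $X$ be the algebra of functions on $S_q^{N-1}$, and write $\int$ for the normalized invariant integral of [1]. Then $X=\bigoplus_{\ell\ge0}H_\ell$, where $H_\ell$ is irreducible under $SO_q(N)$ with highest weight $\ell\epsilon_1$ [13]. It is stable under the involution and unitary for $(f,g)=\int f\bar g$.

For $N=3$ we may equally take for $X$ any infinite-dimensional Podleś sphere [14]. The standard one gives the model of [5], whose parameter is the square root of our $q$.

Let $\psi$ be the braiding defined by $\hat R$. Write $\psi_{i,j}$ for the braiding of $i$ tensor factors with the next $j$. The twist $\theta$ acts on the irreducible module of highest weight $\mu$ by $\theta_\mu=q^{(\mu,\mu+2\rho)}$, where $(\epsilon_1,\epsilon_1)=1$. For unitary modules $U,U'$ one has [15, 16]
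$$
\psi_{U,U'}^*\,\psi_{U,U'}=\psi_{U',U}\,\psi_{U,U'}=\theta_{U\otimes U'}\,(\theta_U\otimes\theta_{U'})^{-1}. \tag{1}
$$
On $H_\ell$ the twist is $\theta_\ell=q^{\ell(\ell+N-2)}$. On a product of highest weight vectors of $H_\ell$ and $H_{\ell'}$, the braiding is $q^{\ell\ell'}$ times the flip. We denote quantum dimensions by $d_\mu$ and $d_\ell$, and the quantum trace by $\mathrm{tr}_q$.

Define $\cap(f\otimes g)=\int fg$, and $\cup_\ell=\sum_i\bar e_i\otimes e_i$ for an orthonormal basis of $H_\ell$. These are invariant and mutually inverse. On $H_\ell$ they satisfy
$$
\cap\,\psi=\theta_\ell^{-1}\cap,\qquad \psi\,\cup=\theta_\ell^{-1}\cup,\qquad \cap\,\cup=\|\cap\|^2=\|\cup\|^2=d_\ell . \tag{2}
$$
This is the cyclic property of [1] in braided form. It also follows from positivity. Indeed $\cap\psi=\pm\theta_\ell^{-1}\cap$ by (1) and Schur's lemma. If $u$ is a highest weight vector, $\psi$ is a positive multiple of the flip on one of $u\otimes\bar u$ and $\bar u\otimes u$, so the sign is $+$.

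By (2) and [15], a closed diagram made of $\psi^{\pm1}$, $\cap$ and $\cup$ depends only on the isotopy class of the unoriented framed link which it represents. The label $\ell$ of a component is called its colour.

The free Green functions with cutoff $L$ are given by the braided Wick theorem [5, Corollary 2.2]:
$$
Z^2=\sum_{\ell\le L}g_\ell\,\cup_\ell,\qquad
Z^{2n}=\sum_{j=0}^{2n-2}\big(1\otimes\psi_{1,j}^{-1}\otimes1\big)\big(Z^2\otimes Z^{2n-2}\big), \tag{3}
$$
and the odd ones vanish. The propagator of [5] contains one braiding. If the Laplacian has the eigenvalue $\varepsilon_\ell$ on $H_\ell$, it is therefore
$$
g_\ell=\frac{\theta_\ell^{-1}}{\varepsilon_\ell+m^2},\qquad m^2>0. \tag{4}
$$
The $\varepsilon_\ell$ grow exponentially, with bounded successive ratios.

Fix $v\ge3$, and let $V(f_1\otimes\dots\otimes f_v)=\int f_1\cdots f_v$. The Green functions of $\lambda\phi^v$ theory are the formal series
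$$
\sum_k\frac{(-\lambda)^k}{k!}\,(1^{\otimes n}\otimes V^{\otimes k})\,Z^{n+vk},
$$
divided by the same series for $n=0$.

For $q<1$ the tadpole $\sum_\ell d_\ell g_\ell$ diverges, and for $q>1$ it converges. From now on we assume $q>1$. Instead of (4) we allow any $g_\ell>0$ with
$$
\log_q g_\ell=-\kappa\,\ell^2+o(\ell^2),\qquad \kappa\ge0. \tag{5}
$$
The propagator (4) has $\kappa=1$.

Let $m_k(L)=\cap^{\otimes k}Z^{2k}$, with the colours restricted to $1\le\ell\le L$. Define the cumulants $c_k(L)$ by
$$
\sum_{k\ge1}c_k\frac{z^k}{k!}=\log\Big(1+\sum_{k\ge1}m_k\frac{z^k}{k!}\Big).
$$
Let $G_k(L)$ be the coefficient of $\lambda^k$ in the connected $n$-point function of the constant mode $\varphi=\int\phi$, for $n=(v-2)k$. This is the complete one-loop function of order $k$ at zero momentum.

**Proposition 2.1** *There are constants $a_j$, independent of $L$, such that*
$$
G_k(L)=\frac{n!}{k!}\,g_0^{\,n}\,(-1)^k\binom v2^{k}c_k(L)+\sum_{j=1}^{k-1}a_j\,c_j(L)+a_0 .
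$$

**Proof** Write $\phi=\varphi+\eta$, where $\eta$ contains the colours $\ell\ge1$. Since $H_0$ braids trivially, $\varphi$ is an ordinary Gaussian variable of variance $g_0$, independent of $\eta$. We have
$$
V=\varphi^v+\sum_{i=2}^v\binom vi\varphi^{v-i}\int\eta^i .
$$
So the Green functions of $\varphi$ are the moments of this Gaussian with a formal density proportional to $e^{-\lambda\varphi^v}\mathcal W(\varphi)$. Here $\mathcal W$ is the braided expectation of $e^{-\lambda(V-\varphi^v)}$ over $\eta$.

The coefficient of $\lambda^j$ in $\mathcal W$ has degree at most $(v-2)j$ in $\varphi$, and only the vertex $\int\eta^2=\cap$ contributes to the top degree. Hence
$$
\log\mathcal W=\sum_{j\ge1}\lambda^j\Big(\frac{(-1)^j}{j!}\binom v2^{j}c_j\,\varphi^{(v-2)j}+\text{lower powers of }\varphi\Big). \tag{6}
$$
Now $G_k$ is a sum of ordinary connected graphs. Suppose such a graph has $I$ internal lines, $a$ vertices $\lambda\varphi^v$, and $a'$ vertices from (6). Counting legs gives $n+2I\le(v-2)k+2a$, so $I\le a$. Connectedness gives $I\ge a+a'-1$. Thus $a'\le1$, and if $a'=1$ that vertex has top degree. The graph with a single vertex gives the first term. □

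## 3 Diagrams as knots

Expanding (3) gives one term for each pairing of $2k$ points on a horizontal line. Draw the pairs as chords above the line. The chord which starts first lies behind all the others, and so on by induction. So two chords cross once if their ends interleave, with the earlier one behind. Read from top to bottom, the crossing is $\psi^{-1}$.

In $m_k$ the points $2i-1$ and $2i$ are joined by a cap, which we call vertex $i$. Each pairing thus defines a graph $\Gamma$ on the vertices $1,\dots,k$ in which every vertex has degree 2. Each loop $c$ of $\Gamma$ has a colour $\ell_c$, and we write $k_c$ for its number of vertices. Let $W_\Gamma$ be the sum of the values of all pairings with graph $\Gamma$, for given colours. Then
$$
m_k=\sum_\Gamma\ \sum_{\text{colours}}W_\Gamma .
$$
Turning the picture over about a vertical axis is an isotopy. It reverses the order of the vertices and preserves the rule for the crossings. So if $\bar\Gamma$ is the reversed graph,
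$$
W_{\bar\Gamma}=W_\Gamma. \tag{7}
$$

We now read the diagram from left to right. Call the chords which pass over a gap between two vertices *strands*. Number them $1,2,\dots$, with the most recently started one in front. The part of the diagram to the left of the gap is an invariant vector in the tensor product of the strands.

**Lemma 3.1** *Apart from the factor $\prod_c g_{\ell_c}^{k_c}$, the amplitude $W_\Gamma$ is a sum of products of the following operations, one for each vertex. Here $\ell$ is the colour of the vertex.*

- **O** *(both ends of one chord): multiply by $d_\ell$.*
- **C** *(two chords start): put $\cup_\ell$ in front.*
- **P** *(strand $j$ ends and another chord starts): move strand $j$ to the front with $\psi_{j-1,1}$, and multiply by $1+\theta_\ell$.*
- **A** *(strands $i<j$ end): move strand $j$ next to strand $i$ with $\psi_{j-i-1,1}$, apply $\cap$ to the two, and multiply by $1+\theta_\ell^{-1}$.*

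**Proof** Draw each chord so that it crosses the younger strands just before it ends. A quarter turn changes the crossing $\psi^{-1}$ into $\psi$. So a strand which ends is moved to the front by $\psi_{j-1,1}$. The rules O and C are then clear.

At a vertex of type P, the old chord ends either at the left leg or at the right leg. In the second case it also crosses the new chord. In the original picture this gives $\cap\psi^{-1}=\theta_\ell\cap$.

At a vertex of type A, suppose first that strand $i$ ends at the left leg. Both strands move to the front without crossing each other, and are capped. By naturality of $\psi$ they may be capped before they cross the first $i-1$ strands. If strand $j$ ends at the left leg, there is one more crossing, which gives $\cap\psi=\theta_\ell^{-1}\cap$. □

We call a term of this sum a *history* of $\Gamma$. Histories of the same graph differ only in which of the two strands made at a C vertex is used first.

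Let $k\ge4$ and $k\not\equiv2\pmod4$. Let $p$ be the integer nearest to $k/4$, and put $t=k-2p$. Then $t\ge p$ and $pt=\lfloor k^2/8\rfloor$. Let $\Gamma_k$ be the graph which joins $i$ to $i+p$ modulo $k$. It is a single loop if $k$ is odd, and it has $p$ loops if $k=4p$.

**Proposition 3.2** *Let $\delta=\psi_{p-1,1}$. Then*
$$
W_{\Gamma_k}=\prod_c g_{\ell_c}^{k_c}\ \prod_{\mathrm P}(1+\theta)\prod_{\mathrm C,\,\mathrm A}(1+\theta^{-1})\ \ \mathrm{tr}_q(\delta^t), \tag{8}
$$
*where the last two products run over the vertices of the indicated types. If $4\mid k$, this is positive for all colours. If all colours equal $\ell$, then as $\ell\to\infty$*
$$
\mathrm{tr}_q(\delta^t)=d_{p\ell}\;q^{t(p-1)\ell^2}\,(1+o(1)). \tag{9}
$$

The trace is the invariant of the $(p,t)$ torus knot or link.

**Proof** The types of the vertices are $\mathrm C^p\,\mathrm P^t\,\mathrm A^p$. For $s\le p$, vertex $p+s$ uses the cup made at vertex $s$. Using its second strand instead of its first costs $\theta^{-1}$ by (2). This accounts for the factors at the C vertices, so we may use the first strand each time.

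Cups which are not yet used can be ignored, because a strand crosses them trivially. The $s$-th cup then appears in the middle of the $2s-2$ strands already present, and its first strand moves to the front. After $p$ such steps we have $p$ nested cups, with the half twist $\Delta$ applied to the first $p$ strands. Each of the next $t-p$ steps applies $\delta$ to these strands.

Each A vertex brings the last strand to the middle and caps it there. Together they apply $\Delta$ to the last $p$ strands, followed by nested caps. Sliding this $\Delta$ around the caps gives $\mathrm{tr}_q(\Delta\,\delta^{t-p}\Delta)$. Since $\Delta^2=\delta^p$, this proves (8).

On the component of highest weight $\mu$, the full twist $\delta^p$ is the positive number $\theta_\mu/\prod_s\theta_{\ell_s}$. This gives positivity for $t=2p$.

Now let all colours be $\ell$. The weight $\Lambda=p\ell\epsilon_1$ occurs once in $H_\ell^{\otimes p}$, and $\delta$ acts on that component by $q^{(p-1)\ell^2}$. Any other highest weight is $\mu=\Lambda-\gamma$, where $\gamma$ is a sum of positive roots with $(\gamma,\epsilon_1)\ge1$. So
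$$
\log_q(\theta_\Lambda/\theta_\mu)=(\gamma,\Lambda+\mu+2\rho)\ge p\ell .
$$
The eigenvalues of $\delta$ there are thus smaller in modulus by a factor of at least $q^{\ell}$. Moreover $d_\mu$ is at most $d_{p\ell}$ times the ordinary dimension. The relative error in (9) is therefore at most $(\dim H_\ell)^p\,q^{-t\ell}$, which tends to zero. □

## 4 Growth of the one-loop functions

Fix a graph $\Gamma$ with $k$ vertices. Write its colours as $\ell_c=x_cL$ with $0\le x_c\le1$, and put
$$
K_1=\sum_ck_cx_c,\qquad K_2=\sum_ck_cx_c^2 .
$$
The part of $\Gamma$ to the left of a gap consists of closed loops and of *arcs*, each of which ends in two strands. Call an arc *fresh* if it consists of a single C vertex, and *active* otherwise.

Call the P and A vertices *steps*, and number them $s=1,2,\dots$. Let $x_s$ be the value of $x$ on the loop through step $s$. Let $r_s$ be the number of active arcs after this step, and $\Sigma_s$ the sum of their values of $x$. Define
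$$
Q(x)=\sum_s x_s\Sigma_s,\qquad\text{so that}\qquad Q(1,\dots,1)=\sum_s r_s .
$$

Now fix a history. At step $s$, consider only the active arcs and the arcs which take part in the step. Suppose they have $2r$ strands. Among these, the moving strand and the strands which it crosses form a *block* of $b$ strands. Put $e_s=|b-r|$.

**Lemma 4.1** *The contribution of a history to $W_\Gamma$ has modulus at most*
$$
q^{(E-\kappa K_2)L^2+o(L^2)},
$$
*uniformly in the colours. This holds both for $E=Q(x)$ and for $E=\sum_s(r_s-e_s)$.*

**Proof** The propagators give at most $q^{-\kappa K_2L^2+o(L^2)}$. All cups, caps and factors $d_\ell$ have norm $q^{O(L)}$.

A fresh arc is a factor $\cup$ on two adjacent strands, and other strands cross it trivially. We may therefore omit it from the state until a step uses it. At step $s$ the state is then an invariant vector on the $2r$ strands above. Let $\ell=x_sL$ be the colour of the moving strand.

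If three irreducible modules have an invariant in their tensor product, the lengths of their highest weights satisfy the triangle inequalities. Let $\mu$ be a highest weight with which the block occurs in the state. Then $|\mu|$ is at most the sum of the colours inside the block, and also at most the sum of the colours outside it.

If the crossed strands have highest weight $\sigma$, then $|\sigma|\ge\big||\mu|-\ell\big|$. By (1), the logarithm to base $q$ of the norm of the move on this component is
$$
\tfrac12\big(|\mu|^2-|\sigma|^2-\ell^2\big)+O(L)\ \le\ \ell\,(|\mu|-\ell)+O(L).
$$

At a P step the factor $1+\theta_\ell$ raises this bound to $\ell|\mu|+O(L)$. The colours of the $2r$ strands add up to $2\Sigma_sL$, so $|\mu|\le\Sigma_sL$. Also $|\mu|\le\min(b,2r-b)L=(r_s-e_s)L$, because $r_s=r$.

An A step removes one arc of colour $\ell$, so $r_s=r-1$ and the colours add up to $2\Sigma_sL+2\ell$. Hence $|\mu|-\ell\le\Sigma_sL$. One of the two strands to be capped lies in the block and the other lies outside it. Hence also $|\mu|-\ell\le(\min(b,2r-b)-1)L=(r_s-e_s)L$.

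So in both cases the logarithm of the norm of the step is at most $x_s\Sigma_sL^2+O(L)$, and at most $(r_s-e_s)L^2+O(L)$. Multiplying the norms proves the lemma. □

**Lemma 4.2** *We have $Q(x)\le K_1^2/8$, and $\sum_sr_s\le\lfloor k^2/8\rfloor$.*

**Proof** At each step $\Sigma_s-\Sigma_{s-1}=\chi_sx_s$ with $\chi_s\in\{-1,0,1\}$. On each loop the $\chi_s$ add up to zero, so $\sum_s\chi_sx_s^2=0$.

Give step $s$ the duration $x_s$, and interpolate $\Sigma$ linearly on $[0,Y]$, where $Y=\sum_sx_s$. Then
$$
Q(x)=\int_0^Y\Sigma(y)\,dy+\tfrac12\sum_s\chi_sx_s^2=\int_0^Y\Sigma(y)\,dy .
$$
Let $S$ be the maximum of $\Sigma$. Since $\Sigma$ has slope at most 1 in modulus and vanishes at both ends, $\Sigma(y)\le\min(y,Y-y,S)$. Each arc contains a C vertex, and C vertices are not steps, so $Y\le K_1-S$. Therefore
$$
Q(x)\le S(Y-S)\le S(K_1-2S)\le K_1^2/8. \tag{10}
$$
The second claim is the case $x_c=1$, where $Q$ is an integer. □

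Call a history *tight* if $\sum_s(r_s-e_s)=\lfloor k^2/8\rfloor$.

**Lemma 4.3** *Let $k\ge4$ and $k\not\equiv2\pmod4$. If both $\Gamma$ and $\bar\Gamma$ have a tight history, then $\Gamma=\Gamma_k$.*

**Proof** For a tight history all $e_s$ vanish. Taking $x_c=1$ in (10), we also get $S=p$, and the first two inequalities are equalities. So there are exactly $p$ vertices of type C and none of type O. Moreover $r_s$ rises to $p$ in $p$ steps, stays there, and falls to zero in the last $p$ steps.

After an A step, at most $p-1$ arcs can ever coexist. So the first $p$ steps are P steps on fresh arcs, and they come after the C vertices which made those arcs. No fresh arcs remain afterwards. Hence the steps with constant $r_s$ are of type P, and the last $p$ vertices are of type A. Applied to $\bar\Gamma$, this shows that the first $p$ vertices are of type C. The types are therefore $\mathrm C^p\,\mathrm P^t\,\mathrm A^p$.

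At step $s\le p$, the $s-1$ strands moved before are in front. The condition $b=r=s$ says that the fresh arc lies in front of the remaining strands of all arcs used before. So the arcs are used from the oldest to the youngest, and vertex $p+s$ is joined to vertex $s$.

At each later P step, $b=p$. So the strand which ends was started $p$ vertices earlier. Thus $i$ is joined to $i+p$ whenever $i+p\le k-p$. The same statement for $\bar\Gamma$ shows that $i$ is joined to $i+p$ for $p<i\le k-p$.

Consequently the A vertex $k-p+s$ ends the strand in position $r=p-s+1$, together with one of the $r$ strands behind it. The condition $b=r$ forces this to be the last strand, which was started at vertex $s$. So $\Gamma=\Gamma_k$. □

We can now prove the main result.

**Theorem 4.4** *Let $N\ge3$, $v\ge3$ and $q>1$, and assume (5).*

*(i) If $k<8\kappa$, then $G_k(L)$ has a finite limit as $L\to\infty$.*

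*(ii) Let $k\ge\max(4,9\kappa)$ and $k\not\equiv2\pmod4$. Then $\beta=\lfloor k^2/8\rfloor-\kappa k$ is positive, and for large $L$*
$$
c_k(L)=q^{\beta L^2+o(L^2)},\qquad (-1)^k\,G_k(L)=q^{\beta L^2+o(L^2)} .
$$

**Proof** By Lemma 4.2 and the Cauchy–Schwarz inequality $K_1^2\le kK_2$,
$$
Q(x)-\kappa K_2\ \le\ K_1^2/8-\kappa K_2\ \le\ K_2\,(k/8-\kappa). \tag{11}
$$

For (i), apply Lemma 4.1 with $L$ replaced by the largest colour of the diagram. Then $K_2\ge1$, and (11) gives Gaussian decay in that colour. So $m_1,\dots,m_k$ converge absolutely, and Proposition 2.1 applies.

For (ii), note first that $\beta\ge(k^2-1)/8-k^2/9>0$. Let $\Gamma\ne\Gamma_k$. By Lemma 4.3, one of $\Gamma$ and $\bar\Gamma$ has no tight history. So (7) and Lemma 4.1 give
$$
|W_\Gamma|\le q^{F(x)L^2+o(L^2)},\qquad F(x)=\min\big(Q(x),\,pt-1\big)-\kappa K_2 .
$$
We claim that $F(x)<\beta$ whenever all $x_c\in[0,1]$. If $\kappa(k-K_2)<1$, this is clear from the second entry of the minimum. Otherwise $K_2\le k-1/\kappa$, and (11) together with $k\ge9\kappa$ gives
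$$
F(x)\le\frac{k^2}8-\kappa k+1-\frac{k}{8\kappa}\le\frac{k^2-1}8-\kappa k\le\beta .
$$
Equality would require equality in the Cauchy–Schwarz inequality. Then all $x_c$ would equal some $x<1$, and $F\le x^2(\sum_sr_s-\kappa k)\le x^2\beta<\beta$. This proves the claim.

By compactness, $F\le\beta-2\epsilon$ for some $\epsilon>0$. There are at most $L^k$ colourings. So all graphs other than $\Gamma_k$ together contribute $O(q^{(\beta-\epsilon)L^2})$ to $m_k$.

The difference $c_k-m_k$ is a combination of products of lower moments. Such a product is a sum over graphs placed side by side, and none of these is $\Gamma_k$. Hence
$$
c_k(L)=\sum_{\text{colours}}W_{\Gamma_k}+O\big(q^{(\beta-\epsilon)L^2}\big). \tag{12}
$$

If all colours equal $\ell$, then (8) and (9) give $W_{\Gamma_k}=q^{\beta\ell^2+o(\ell^2)}$ for large $\ell$, because $t+t(p-1)=pt$. For odd $k$ these are the only colourings, and the claim for $c_k$ follows. For $4\mid k$ all terms of the sum are positive, so the term with all colours equal to $L$ is a lower bound. The matching upper bound is (11).

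Finally let $j<k$. By (11), $c_j$ grows at most with the exponent $\max(0,\,j^2/8-\kappa j)$. This is smaller than $\beta$, since $(k-1)/4>\kappa$. So Proposition 2.1 gives the claim for $G_k$. □

For the propagator (4), the functions $G_1,\dots,G_7$ are finite. At order 9 the leading diagram is the $(2,5)$ torus knot, and (8), (9) and (12) give
$$
c_9(L)\sim\frac{d_{2L}\;q^{L^2-4(N-2)L}}{(\varepsilon_L+m^2)^9}.
$$
On the undeformed 2-sphere the same quantity is a multiple of the convergent sum $\sum_\ell(2\ell+1)(\ell(\ell+1)+m^2)^{-9}$. Order 8 is marginal for our estimates, and we do not decide it.

For $4\mid k$ the leading graph is disconnected, but its loops are linked. So disconnected graphs do not factorize in the usual way. For odd $k$ the leading graph is connected, and the divergence would remain even if disconnected graphs were discarded by hand.

## 5 Finiteness and renormalization

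Since the growth exponent is quadratic in $k$ and the damping is linear, no Gaussian factor in the propagator can help. This condition is sharp.

**Theorem 5.1** *Let $q>1$, and let $g_\ell>0$ be arbitrary. All Green functions of $\lambda\phi^v$ theory have finite limits at every order if and only if $\ell^{-2}\log g_\ell\to-\infty$.*

**Proof** Suppose the condition holds. Fix a pairing and the external colours, and let $\ell$ be the largest colour in the diagram. By (1), each crossing has norm $q^{O(\ell^2)}$. The identity $\sum_i\bar e_ie_i=d_\ell$ bounds each $e_i$ by $\sqrt{d_\ell}$ in the GNS representation of the integral. So each vertex has norm $q^{O(\ell)}$. The factor $g_\ell$ dominates all of these, and the sum over colours converges absolutely.

Conversely, suppose $\limsup\,\ell^{-2}\log_qg_\ell=-\kappa>-\infty$. If $\kappa<0$, then $c_1=\sum_\ell d_\ell g_\ell$ diverges, and so does $G_1$. If $\kappa\ge0$, take $k\ge\max(4,9\kappa)$ divisible by 4. All upper bounds in Section 4 use only $\log_qg_\ell\le-\kappa\ell^2+o(\ell^2)$, so they remain valid. The lower bound holds along any sequence of cutoffs which realizes the $\limsup$. So $G_k$ is unbounded. □

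By a *counterterm* we mean $\lambda^j$ times an invariant $r$-linear form in the field, with $r\le(v-2)j$. This inequality is the usual condition that it be of at least one-loop order. The form may be nonlocal and may depend on $L$ in any way. Renormalizations of the mass, the coupling and the wave function are all of this kind.

**Theorem 5.2** *Let $q>1$ and assume (5). No family of counterterms of bounded degree $r$ makes all Green functions finite.*

**Proof** Include the counterterms in $\mathcal W$. A counterterm with at least one leg on $\eta$ has degree less than $(v-2)j$ in $\varphi$, so it does not affect the top coefficients in (6). A counterterm with all legs on $\varphi$ just adds a multiple of $\lambda^j\varphi^r$ to $\log\mathcal W$. So for large $k$ the coefficient of $\lambda^k\varphi^{(v-2)k}$ is still a fixed nonzero multiple of $c_k$.

Suppose all Green functions of $\varphi$ had finite limits. At each order, the normalized density of $\varphi$ relative to its Gaussian is a polynomial of bounded degree. Its Hermite coefficients are fixed linear combinations of moments, so it would have a finite limit. The same would hold for its logarithm, and hence for $c_k$ with $k$ large. This contradicts Theorem 4.4. □

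In particular, $\phi^4$ theory on the 2-sphere, which is super-renormalizable for $q=1$, is not renormalizable in its braided version with $q>1$.

## 6 Quantum Euclidean space and other spaces

On quantum Euclidean space, the integral of [1] combines the spherical integral with a Jackson sum over the radius. Restrict the field to a shell of finitely many spheres $r=q^jr_0$. The radius is central and invariant, so the $SO_q(N)$ braiding acts only on the angular part.

Take any real, symmetric, positive and invariant kinetic operator whose eigenvalues at angular momentum $\ell$ are $q^{o(\ell^2)}$. Diagonalizing it in the radial variable gives finitely many copies of each $H_\ell$. Their propagators $g_{\ell\alpha}$ satisfy (5) with $\kappa=1$.

**Theorem 6.1** *For $q>1$, braided $\lambda\phi^v$ theory on such a shell has divergent Green functions, and no counterterms of bounded degree make them all finite.*

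**Proof** The form $\cap$ is diagonal in $\alpha$. So the only change in $W_\Gamma$ is that $g_{\ell_c}^{k_c}$ becomes $\sum_\alpha g_{\ell_c\alpha}^{k_c}$, and the estimates for $c_k$ are unchanged.

The modes with $\ell=0$ are finitely many ordinary Gaussian variables, which form a radial function $\varphi$. On constant $\varphi$, the function $\log\mathcal W$ is again given by (6). The proof of Theorem 5.2 now applies, with Hermite polynomials in several variables. □

Neither the group nor the sphere is essential. Let $\mathfrak g$ be semisimple. Let $X$ be an infinite-dimensional unital $U_q(\mathfrak g)$-module $*$-algebra with a faithful positive invariant integral, and assume the following.

- $X$ is a sum of finite-dimensional unitary modules, with multiplicities growing at most exponentially in the highest weight.
- The only invariants are the scalars.
- The integral has the cyclic property $\cap\,\psi=\cap\,(\theta^{-1}\otimes1)$.

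Quantum projective spaces and Grassmannians are examples, by the argument given after (2).

A colour is now the sum of the isotypic components of a highest weight $\nu$ and of its dual. Take the propagator to be a positive scalar on each colour. Replace $\ell$ by $|\nu|$ in (5), and let the cutoff $L$ run through the values of $|\nu|$ which occur.

**Theorem 6.2** *For such $X$ and $q>1$, Theorem 4.4(ii) holds for $4\mid k$, and Theorems 5.1 and 5.2 hold.*

**Proof** Equations (1) and (2) hold for each colour, and the twist is a scalar on it. The number of colours below $L$ is polynomial in $L$, and their quantum dimensions are $q^{O(L)}$. Lemma 4.1 used only these facts and the triangle inequality for highest weights. Lemmas 4.2 and 4.3 are combinatorial. So (12) holds.

For $k=4p$, every term of $\mathrm{tr}_q(\delta^{2p})$ is positive. Give all loops a colour with $|\nu|=L$, and keep only the component of highest weight $p\nu$. This gives the lower bound $q^{\beta L^2+o(L^2)}$. The proofs in Section 5 need only orders divisible by 4 and the tadpole. □
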